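\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\z}{{\mathbf z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Three-point problem in non-homogeneous domains]{Three-point Nevanlinna--Pick problem in~non-homogeneous domains}
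\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the polydisc and in the Euclidean ball, solutions of a non-degenerate extremal three-point Pick problem are known to be left inverses to $3$-complex geodesics through the nodes.

We show that this phenomenon requires no symmetry. It occurs in every finite product of strongly convex domains that miss their bitangent complex parabolas. These domains include a $C^4$-neighborhood of the ball whose size is explicit and independent of the dimension. In dimension at least two the property fails for some domain in every $C^{3,\alpha}$-neighborhood of the ball, $\alpha<1$, and in the $\ell^p$-balls with $1<p<\infty$, $p\neq2$. A strictly convex domain has it if and only if all its weak $3$-extremals are $3$-complex geodesics.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\DD$ is the unit disc, $\TT$ is its boundary, and $D$ is a bounded convex domain in $\CC^n$.

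An \emph{$N$-point Pick problem} on $D$ asks for a function $F\in\OO(D,\DD)$ sending given distinct nodes $z_1,\ldots,z_N\in D$ to given values $\sigma_1,\ldots,\sigma_N\in\DD$. The problem is \emph{extremal} if it has a solution, but none of supremum norm less than $1$. It is \emph{non-degenerate} if none of its two-point subproblems is extremal. A disc $f\in\OO(\DD,D)$ is an \emph{$N$-complex geodesic}, and $F\in\OO(D,\DD)$ is its \emph{left inverse}, if $F\circ f$ is a non-constant Blaschke product of degree at most $N-1$. For $N=2$ we speak simply of complex geodesics.

By Lempert's theorem \cite{Lem}, a solution of an extremal two-point problem on $D$ is a left inverse to a complex geodesic through the nodes. Three-point problems on the bidisc were studied with operator methods by Agler and McCarthy \cite{AM}. Kosi\'nski \cite{Kos} then found that the polydisc has the following three-point version of Lempert's property:
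\begin{itemize}
\item[(P)] \emph{Every solution of a non-degenerate extremal three-point Pick problem on $D$ is a left inverse to a $3$-complex geodesic whose image contains the nodes.}
\end{itemize}
His theorem led to von Neumann's inequality for $3\times3$ matrices \cite{Kne} and is used in the study of uniqueness sets \cite{KM}. Kosi\'nski and Zwonek \cite{KZball} proved (P) for the Euclidean ball, building on work of Warszawski \cite{War}. Both proofs move a node to the origin and rely on explicit formulas for extremal discs. As far as we know, (P) has not been established for any non-homogeneous convex domain, and the further examples proposed in \cite{Kos} are the classical Cartan domains.

\bigskip

Our aim is to free the theorem from homogeneity. For $\phi\in C^4(\CC^n,\RR)$ let $\|\phi\|_{C^4}$ be the supremum over $\CC^n$ of the norms of the real multilinear forms $d^j\phi$, $0\le j\le4$, and put
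$$D_\phi=\{z\in\CC^n:\ |z|^2+\phi(z)<1\}.$$

\begin{theorem}\label{main}
Property \textup{(P)} holds in every finite product of domains $D_\phi$, of arbitrary dimensions, with $\|\phi\|_{C^4}\le 1/20$. More generally, it holds in every finite product of parabolically convex domains.
\end{theorem}

Parabolic convexity is an elementary condition on pairs of boundary points (Definition~\ref{def:par}). Taking $\phi=0$ we recover (P) for the polydisc and for the ball, and neither result is used in the proof. For $n\ge2$ there are infinite-dimensional families of pairwise non-biholomorphic small perturbations of the ball, and there are small perturbations with no automorphism other than the identity \cite{BSW}.

We shall also show that the number of derivatives in Theorem~\ref{main} is optimal, characterize (P) among strictly convex domains, and decide it for all strictly convex complex ellipsoids. An application to the Coman conjecture is given at the end.

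\section{Statement of results}

We write $z\cdot w=\sum z_jw_j$. The domain $D$ is \emph{strictly convex} if $\partial D$ contains no segment. It is \emph{strongly convex} if $\partial D$ is of class $C^2$ and has positive definite second fundamental form. In the latter case, for $p\in\partial D$ there is a vector $\nu(p)$, unique up to a positive factor, such that $\re\nu(p)\cdot(p-z)>0$ for $z\in D$. For distinct $p,q\in\partial D$ put
$$X_{p,q}(z)=\frac{\nu(p)\cdot(p-z)}{\nu(p)\cdot(p-q)},\qquad
Q_{p,q}=(X_{p,q}-X_{q,p})^2-2(X_{p,q}+X_{q,p})+1.$$

\begin{definition}\label{def:par}
A bounded strongly convex domain $D$ is \emph{parabolically convex} if none of the polynomials $Q_{p,q}$ has a zero in $D$.
\end{definition}

If $n=2$ and the complex tangents at $p$ and $q$ are not parallel, then $\{Q_{p,q}=0\}$ is the complex parabola touching $\partial D$ at $p$ and $q$. Convexity with respect to real parabolas is a classical theme in the affine geometry of plane curves, see \cite{Lei}.

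Following \cite{KZext} (see also \cite{ALY}), we call $f\in\OO(\DD,D)$ a \emph{weak $N$-extremal} if there are distinct $\la_1,\ldots,\la_N\in\DD$ such that no analytic disc with relatively compact image in $D$ agrees with $f$ at these points. Consider the property:
\begin{itemize}
\item[(G)] \emph{Every weak $3$-extremal in $D$ is a $3$-complex geodesic.}
\end{itemize}
It is elementary for the polydisc. Warszawski \cite{War} proved it for the ball and disproved it for $\{|z_1|+|z_2|<1\}$.

\begin{theorem}\label{thm:equiv}
In every bounded convex domain \textup{(G)} implies \textup{(P)}. In a bounded strictly convex domain, or a finite product of such domains, \textup{(G)} and \textup{(P)} are equivalent.
\end{theorem}

\begin{theorem}\label{thm:par}
Parabolically convex domains have property \textup{(G)}.
\end{theorem}

\begin{prop}\label{prop:ball}
If $\|\phi\|_{C^4}\le1/20$, then $D_\phi$ is parabolically convex.
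\end{prop}

A weak $3$-extremal in a finite product has a component that is a weak $3$-extremal, so (G) passes from factors to their product. Hence these three statements give Theorem~\ref{main}. The next one shows its limits.

\begin{theorem}\label{thm:sharp}
Let $n\ge2$.
\begin{itemize}
\item[(a)] There are smooth functions $\phi_r$ on $\CC^n$, bounded in $C^4$ and tending to $0$ as $r\to0$ in $C^{3,\alpha}$ for every $\alpha<1$, such that $D_{\phi_r}$ does not have property \textup{(P)}.
\item[(b)] An ellipsoid $\{\sum_j|z_j|^{p_j}<1\}$ with $1<p_j<\infty$ has property \textup{(P)} if and only if $p_1=\ldots=p_n=2$.
\end{itemize}
In particular, for $1<p\le\infty$ the $\ell^p$-ball has property \textup{(P)} exactly when $p\in\{2,\infty\}$.
\end{theorem}

In Section~\ref{sec:prel} we attach a triple of points of $\DD$ to a non-degenerate extremal problem and deduce that (G) implies (P). Section~\ref{sec:extr} deals with the boundary behavior of weak $3$-extremals. Their left inverses are built in Section~\ref{sec:main}, and Proposition~\ref{prop:ball} is proved in Section~\ref{sec:ball}. Sections~\ref{sec:conv} and \ref{sec:sharp} contain the rest of Theorem~\ref{thm:equiv} and Theorem~\ref{thm:sharp}. Section~\ref{sec:gft} gives applications and says what is left open.

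\section{Preliminaries}\label{sec:prel}

We use Lempert's theorem in the following form (\cite{Lem}, \cite[Chapter 11]{JP}): any two points of a bounded convex domain lie on a complex geodesic, and every weak $2$-extremal is a complex geodesic. Recall also that a holomorphic map $\DD\to\overline D$ whose image meets $D$ takes all its values in $D$.

\subsection{Pick bodies}
Maps act on triples coordinatewise. For $\z\in D^3$ put
$$\PP(\z)=\{F(\z):\ F\in\OO(D,\overline\DD)\},\qquad \PP_0(\z)=\{\sigma\in\PP(\z):\ \sigma_1=0\}.$$
These sets are compact, convex and balanced. Let $\Lambda$ be the set of triples of distinct points of $\DD$. For $\la\in\Lambda$ the symbol $\PP(\la)$ refers to the domain $\DD$. Composing with automorphisms of $\DD$ we see that $\PP_0(\z)\subset\PP(\la)$ implies $\PP(\z)\subset\PP(\la)$.

If the nodes are distinct, $\PP(\z)$ is a neighborhood of $0$, and the problem $\z\mapsto\sigma\in\DD^3$ is extremal exactly when $\sigma\in\partial\PP(\z)$. We say that $a\in\CC^3$ \emph{supports} $\PP(\z)$ at $\sigma\in\PP(\z)$ if $a\cdot\sigma=1$ and $|a\cdot g|\le1$ for all $g\in\PP(\z)$. Two facts will be used repeatedly.
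\begin{itemize}
\item[(A)] For $\sigma\in\PP(\z)\cap\DD^3$, the subproblem omitting $z_k$ is extremal if and only if some $a$ with $a_k=0$ supports $\PP(\z)$ at $\sigma$. Indeed, the two-point body is a coordinate projection of $\PP(\z)$.
\item[(B)] By Pick's theorem, $\sigma\in\partial\PP(\la)\cap\DD^3$ if and only if $\sigma=b(\la)$ for a Blaschke product $b$ of degree $1$ or $2$. Then $b$ is the only solution. All two-point subproblems are extremal if $\deg b=1$, and none is if $\deg b=2$.
\end{itemize}

\begin{lemma}\label{lem:L}
Property \textup{(G)} is equivalent to the following one:
\begin{itemize}
\item[\textup{(L)}] if $\z\in D^3$, $\la\in\Lambda$ and $\PP(\z)\subset\PP(\la)$, then $f(\la)=\z$ for some $f\in\OO(\DD,D)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $0\in D$. Suppose (G) holds and $\PP(\z)\subset\PP(\la)$. Let $t$ be the infimum of those $s\ge1$ for which some $g\in\OO(\DD,sD)$ satisfies $g(\la)=\z$. By Montel's theorem it is attained by some $g$. If $t>1$, then $g/t$ is a weak $3$-extremal in $D$, so it has a left inverse $F$. The function $F(\cdot/t)$ has norm less than $1$ on $D$, yet by (B) it sends $\z$ to a point of $\partial\PP(\la)$. This contradicts the inclusion, so $t=1$.

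Suppose (L) holds and $f$ is not a $3$-complex geodesic. Take any $\la\in\Lambda$ and put $\z=f(\la)$. By (B), $\PP_0(\z)$ lies in the interior of $\PP(\la)$. By Montel's theorem so does $\PP_0(t\z)$ for $t>1$ close to $1$. Thus $g(\la)=t\z$ for some $g\in\OO(\DD,D)$. The disc $g/t$ is relatively compact in $D$, so $f$ is not a weak $3$-extremal.
\end{proof}

\subsection{Nodes in the disc}
The existence part of the next lemma is an abstract form of the theorem of \cite{Kos}. Our proof starts from a representing measure, in the manner of Cole, Lewis and Wermer \cite{CLW}. A link between $3\times3$ symmetric matrices and the Szeg\H o kernel appears in \cite{GPR}.

\begin{lemma}\label{lem:nodes}
Let $\z$ consist of distinct points and let $a\in(\CC\setminus\{0\})^3$ support $\PP(\z)$ at $\sigma\in\DD^3$. Then there is $\la\in\Lambda$ such that $\PP(\z)\subset\PP(\la)$ and $a$ supports $\PP(\la)$ at $\sigma$.

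If $a$ also supports $\PP(\la')$ at $\sigma$, where $\la'\in\Lambda$ and the problem $\la'\mapsto\sigma$ is non-degenerate, then $\la'=\chi(\la)$ for some $\chi\in\Aut(\DD)$.
\end{lemma}

\begin{proof}
Let $F$ solve $\z\mapsto\sigma$. The functional $G\mapsto a\cdot G(\z)$ on $H^\infty(D)$ has norm $1$ and equals $1$ at $F$. By the Hahn--Banach theorem it is represented by $\overline F\mu$, where $\mu$ is a probability measure on the maximal ideal space and $|F|=1$ $\mu$-a.e. So in $L^2(\mu)$
\begin{equation}\label{eq:rep}
\langle G,F\rangle=\sum a_jG(z_j),\qquad \langle G,1\rangle=\langle GF,F\rangle=\sum a_j\sigma_jG(z_j).
\end{equation}
Multiplying $G$ by polynomials vanishing at all nodes but one, we see that evaluations at the nodes are bounded in $L^2(\mu)$. Hence $G\mapsto G(\z)$ extends to a bounded map of the closure of $H^\infty(D)$ onto $\CC^3$. Let $(\cdot,\cdot)$ be the quotient inner product on $\CC^3$. Coordinatewise multiplication $M_g$ by any $g\in\PP(\z)$ is a contraction for it.

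Put $\one=(1,1,1)$ and $[x,y]=\sum a_jx_jy_j$. By \eqref{eq:rep}, $F$ and $1$ are orthogonal to the kernel of the quotient map. Therefore $(x,\sigma)=[x,\one]$ and $(x,\one)=[x,\sigma]$. In particular $\|\one\|=\|\sigma\|=1$, and as $\sigma\in\DD^3$, these vectors span a plane $E$. If $J$ is the antilinear involution of $E$ exchanging $\one$ and $\sigma$, then
$$(x,Jy)=[x,y],\qquad x\in\CC^3,\ y\in E.$$
On the fixed points of $J$ the two forms coincide, so they are real and positive definite there. Choose $J$-fixed vectors $e_1,e_2$ orthonormal for $[\cdot,\cdot]$. The orthogonal complement of $E$ is the same for both forms. Since $[\cdot,\cdot]$ is non-degenerate, this complement is spanned by a vector $e_3$ with $[e_3,e_3]=1$. Note that the choice of $e_1,e_2,e_3$ involves only $a$ and $\sigma$.

Let $(\cdot,\cdot)_0$ be the inner product in which this basis is orthonormal. It agrees with $(\cdot,\cdot)$ whenever one argument is in $E$. For $g\in\PP(\z)$ the matrix $M$ of $M_g$ in this basis is symmetric, because $[gx,y]=[x,gy]$. With $S=\diag(1,1,\|e_3\|)$ we have $\|SMS^{-1}\|\le1$, and by transposition $\|S^{-1}MS\|\le1$. Thus
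$$SM^*MS^{-1}=(S^{-1}MS)^*(SMS^{-1})$$
has spectral radius at most $1$. So $M_g$ is a contraction for $(\cdot,\cdot)_0$ as well.

We now identify the reproducing kernel $K$ of $(\cdot,\cdot)_0$. Let $U$ have columns $e_1,e_2,e_3$ and let $A=\diag(a_1,a_2,a_3)$. Then $K=UU^*$ and $U^TAU=I$, whence $K^{-1}=\overline A\,\overline KA$. Consequently the ratio $|K_{12}|^2/(K_{11}K_{22})$ does not change when $K$ is replaced with $K^{-1}$. In terms of $k_{ij}=K_{ij}/\sqrt{K_{ii}K_{jj}}$ this reads
\begin{equation}\label{eq:k}
|k_{13}k_{32}-k_{12}|^2=|k_{12}|^2(1-|k_{13}|^2)(1-|k_{23}|^2).
\end{equation}
If $k_{12}=0$, then $k_{13}k_{32}=0$, so one coordinate axis of $\CC^3$ is orthogonal to the other two. Since $M_\sigma$ is a contraction and all $|\sigma_j|<1$, this gives $\|\sigma\|_0<\|\one\|_0$, which is false. By symmetry no $k_{ij}$ vanishes. Expanding \eqref{eq:k} and dividing by $|k_{12}k_{23}k_{31}|^2$ we get
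$$\det\Big(\frac1{k_{ij}}\Big)=1+2\re\frac1{k_{12}k_{23}k_{31}}-\sum_{i<j}\frac1{|k_{ij}|^2}=0.$$
So the Hermitian matrix $(1/K_{ij})$ is singular, has positive diagonal, and has negative principal $2\times2$ minors. It is therefore of signature $(1,1)$ and of the form $(c_i\bar c_j(1-\la_i\bar\la_j))$ with $c_i\ne0$ and $\la\in\Lambda$.

By Pick's theorem, $\PP(\la)$ consists of those $g$ for which $M_g$ is a contraction for $(\cdot,\cdot)_0$. Hence $\PP(\z)\subset\PP(\la)$, and $|a\cdot g|=|(M_g\one,\sigma)_0|\le1$ for $g\in\PP(\la)$.

For the last assertion apply the construction to $\DD$ and $\la'$ in place of $D$ and $\z$. It yields the same $\la$, so $\la'\in\PP(\la')\subset\PP(\la)$, that is, $\la'=\chi(\la)$ with $\chi\in\OO(\DD,\DD)$. By (B), $\sigma=b(\la')$ with $\deg b=2$, and $b\circ\chi$ is a non-constant Blaschke product of degree at most $2$. Thus $\chi\in\Aut(\DD)$.
\end{proof}

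\begin{proof}[Proof that \textup{(G)} implies \textup{(P)}]
Let $F$ solve a non-degenerate extremal problem $\z\mapsto\sigma$, and let $a$ support $\PP(\z)$ at $\sigma$. By (A) no $a_j$ vanishes. Lemmas~\ref{lem:nodes} and \ref{lem:L} give $\la\in\Lambda$ and $f\in\OO(\DD,D)$ with $f(\la)=\z$ and $\sigma\in\partial\PP(\la)$. By (B), $F$ is a left inverse to $f$.
\end{proof}

\section{Weak $3$-extremals; dual maps and regularity}\label{sec:extr}

Integrals below are means over $\TT$. We begin with the duality argument of Royden and Wong \cite{RW}, written for $N$ points.

\begin{lemma}\label{lem:dual}
A disc $f\in\OO(\DD,D)$ is a weak $N$-extremal if and only if there is a non-zero map $h:\DD\to\CC^n$ of Hardy class $H^1$ such that
$$\re\big[\zeta^{1-N}h(\zeta)\cdot(f(\zeta)-z)\big]\ge0\quad\text{for a.e. }\zeta\in\TT\text{ and all }z\in D.$$
\end{lemma}

We call $h$ a \emph{dual map} of order $N$.

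\begin{proof}
Let $B$ be the Blaschke product with distinct zeros $\la_1,\ldots,\la_N$. On $\TT$ the function $\zeta/B$ is a positive multiple of $\zeta^{1-N}\prod(1-\bar\la_j\zeta)^2$. So we may replace $\zeta^{1-N}$ with $\zeta/B$ in the statement.

Suppose $h$ exists and a relatively compact disc $g$ agrees with $f$ at the $\la_j$. Then $\int\zeta h\cdot(f-g)/B$ has positive real part, while it vanishes by Cauchy's theorem.

Conversely, let $f$ be a weak extremal for these points and let $g_0$ be a polynomial map agreeing with $f$ at them. The open convex set $C(\TT,D)$ is disjoint from $g_0+BA(\DD)^n$, where $A(\DD)$ is the disc algebra. By the theorems of Hahn--Banach and of F. and M. Riesz there is a non-zero $h\in H^1$ with
$$\re\int\zeta h\cdot u/B\le\re\int\zeta h\cdot g_0/B=\re\int\zeta h\cdot f/B,\qquad u\in C(\TT,D).$$
By dominated convergence this holds for all measurable $u:\TT\to\overline D$. It remains to take $u=z$ on an arbitrary measurable set and $u=f$ elsewhere, with $z$ running over a countable dense subset of $D$.
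\end{proof}

In the rest of this section $D$ is strongly convex and $|\nu|=1$. The letter $c$ denotes positive constants. We have
\begin{equation}\label{eq:strong}
\re\nu(p)\cdot(p-q)\ge c|p-q|^2,\qquad p,q\in\partial D.
\end{equation}
A dual map of order $3$ is non-zero a.e. on $\TT$, so $f\in\partial D$ and $\zeta^{-2}h=|h|\nu(f)$ a.e. on $\TT$.

\begin{lemma}\label{lem:reg}
Let $f$ be a weak $3$-extremal that is not a complex geodesic. After composing $f$ with an automorphism of $\DD$, there is a dual map $h$ of order $3$ such that $h(0)\cdot f'(0)=0$, the derivatives $f',h'$ are in $H^2$, and $|h|\ge c$ on $\TT$. In particular $f$ and $h$ are continuous on $\overline\DD$.
\end{lemma}

\begin{proof}
Take any dual map $h$ and put $\psi=h\cdot f'$. For a trigonometric polynomial $T\ge0$ consider
$$I_T(\tau)=\int T(\zeta)\,\zeta^{-2}h(\zeta)\cdot(f(\zeta)-f(\tau\zeta)),\qquad|\tau|\le1.$$
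Only finitely many Taylor coefficients of $f$ enter, so $I_T$ is a polynomial. Moreover $I_T(1)=0$, and $-I_T'(1)$ is the constant term of the Laurent series of $T\psi/\zeta$. Since $\re I_T\ge0$ on $\TT$, this term is real. Harnack's inequality for the functions $\re\nu(p)\cdot(p-f)$ gives $\dist(f(r\zeta),\partial D)\ge c(1-r)$. Hence $\re I_T(r)\ge c(1-r)\int T|h|$, and so $-I_T'(1)\ge c\int T|h|$.

As $T$ is arbitrary, the Laurent coefficients of $\psi/\zeta$ of opposite indices are conjugate. So $\psi/\zeta$ is a real trigonometric polynomial of degree at most $1$, and $\psi/\zeta\ge c|h|$ a.e. on $\TT$. Thus $h$ is bounded and $\psi=C(\zeta-\alpha)(1-\bar\alpha\zeta)$ with $C>0$ and $|\alpha|\le1$.

If $|\alpha|=1$, then $\psi$ is outer, so $h/\psi$ is bounded. It is a dual map of order $2$, and $f$ is a complex geodesic. Therefore $|\alpha|<1$. With $\chi(\zeta)=(\alpha-\zeta)/(1-\bar\alpha\zeta)$, replace $f$ by $f\circ\chi$ and $h$ by $(1-\bar\alpha\zeta)^4\,h\circ\chi$. The new $h$ is a bounded dual map of the new $f$, and $h(0)\cdot f'(0)=0$.

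The smooth function $\eps\mapsto\re I_1(e^{i\eps})$ attains its minimum $0$ at $\eps=0$. So \eqref{eq:strong} gives
\begin{equation}\label{eq:sob}
\int|h(\zeta)|\,|f(e^{i\eps}\zeta)-f(\zeta)|^2=O(\eps^2).
\end{equation}
The function $k_0=\zeta^{-2}h\cdot(f-f(0))$ is bounded and holomorphic. On $\TT$ it equals $|h|\,\ell(f)$, where $\ell(p)=\nu(p)\cdot(p-f(0))$ is Lipschitz on $\partial D$ and $\re\ell\ge c$. So $k_0$ has no zeros and takes values in a sector of opening less than $\pi$. It follows that $1/k_0\in H^s$, and hence $1/|h|\in L^s(\TT)$, for some $s>1$.

H\"older's inequality and \eqref{eq:sob} now show that $f\in W^{1,r}(\TT)$ for $r=2s/(s+1)>1$. Then $\arg k_0=\arg\ell(f)\in W^{1,r}$, and $\log k_0\in W^{1,r}$ by M. Riesz's theorem on conjugate functions. In particular $\log k_0$ is bounded, so $|h|\ge c$. Going back to \eqref{eq:sob} we get $f\in W^{1,2}$, and as before $\log k_0\in W^{1,2}$. Finally $h=\zeta^2k_0\nu(f)/\ell(f)\in W^{1,2}$.
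\end{proof}

\begin{lemma}\label{lem:k}
Let $f,h$ be as in Lemma~\ref{lem:reg} and suppose that $f$ is not even. Then $f(\zeta)\ne f(-\zeta)$ for all $\zeta\in\TT$, and the function
$$k(\zeta)=\zeta^{-2}h(\zeta)\cdot(f(\zeta)-f(-\zeta))$$
belongs to $A(\DD)$ and has positive real part on $\overline\DD$.
\end{lemma}

\begin{proof}
The singularity at $0$ is removable since $h(0)\cdot f'(0)=0$. On $\TT$ we have $\re k\ge c|f(\zeta)-f(-\zeta)|^2$, so $\re k\ge c(1-|\zeta|)$ in $\DD$ by Harnack's inequality.

Suppose that $f(\zeta_0)=f(-\zeta_0)$ with $\zeta_0\in\TT$. Then $h(-\zeta_0)=\kappa h(\zeta_0)$ for some $\kappa>0$, and both vector factors in
$$\kappa k(\zeta)+k(-\zeta)=\zeta^{-2}(\kappa h(\zeta)-h(-\zeta))\cdot(f(\zeta)-f(-\zeta))$$
vanish at $\zeta_0$. Their derivatives belong to $H^2$, so are $o((1-|\zeta|)^{-1/2})$. Thus at $\zeta=r\zeta_0$ each factor is $o(\sqrt{1-r})$ and the left side is $o(1-r)$. This contradicts the lower bound for $\re k$.
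\end{proof}

\section{Main construction}\label{sec:main}

Lempert obtains a left inverse to a weak $2$-extremal by solving the equation $h(\zeta)\cdot(f(\zeta)-z)=0$, that is, by continuing the family of tangent hyperplanes from $\TT$ into $\DD$. We do the same with the quadrics tangent to $\partial D$ at $f(\zeta)$ and $f(-\zeta)$.

\begin{proof}[Proof of Theorem~\ref{thm:par}]
Let $f$ be a weak $3$-extremal. We may assume that it is not a complex geodesic and that $f,h$ are as in Lemma~\ref{lem:reg}.

If $f(\zeta)=\gamma(\zeta^2)$, write $h(\zeta)+h(-\zeta)=h_1(\zeta^2)$. On $\TT$ the vector $\omega^{-1}h_1(\omega)$ is a positive multiple of $\nu(\gamma(\omega))$. So $\gamma$ has a dual map of order $2$ and is a complex geodesic. Its left inverse is a left inverse to $f$.

Otherwise Lemma~\ref{lem:k} applies. Put
$$X(\zeta,z)=\frac{h(\zeta)\cdot(f(\zeta)-z)}{\zeta^2k(\zeta)},\qquad Y(\zeta,z)=X(-\zeta,z).$$
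The only singularity of $X$ is a pole of order at most $2$ at $\zeta=0$. Since $X-Y$ is odd in $\zeta$, its pole is at most simple. Therefore
$$H(\zeta^2,z)=\zeta^2\big((X-Y)^2-2(X+Y)+1\big)$$
defines a function $H$ holomorphic on $\DD\times\CC^n$ and continuous on $\overline\DD\times\CC^n$.

For $\omega=\zeta^2\in\TT$ we have $H(\omega,\cdot)=\omega Q_{f(\zeta),f(-\zeta)}$, so $H$ has no zeros on $\TT\times D$. The midpoint $m(\omega)=(f(\zeta)+f(-\zeta))/2$ lies in $D$ and depends continuously on $\omega\in\TT$. At this point $X=Y=1/2$, so $H(\omega,m(\omega))=-\omega$. For $z\in D$ the homotopy
$$H(\omega,(1-s)m(\omega)+sz),\qquad s\in[0,1],$$
shows that $H(\cdot,z)$ has winding number $1$ on $\TT$. Hence it has exactly one zero $F(z)\in\DD$. This zero is simple, so $F$ is holomorphic.

At $z=f(\zeta)$, $\zeta\neq0$, we have $X=0$ and $Y=1$. Thus $H(\zeta^2,f(\zeta))=0$, which means that $F(f(\zeta))=\zeta^2$.
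\end{proof}

\section{Proof for perturbations of the ball}\label{sec:ball}

\begin{proof}[Proof of Proposition~\ref{prop:ball}]
Put $\eps=1/20$ and $\rho=|z|^2-1+\phi$. The real Hessian of $\rho$ is at least $2-\eps$ and $\rho(0)<0$, so $D_\phi$ is a bounded strongly convex domain. Here we normalize $\nu$ by $d\rho(z)W=\re\nu(z)\cdot W$. Then $|\nu|\le2+2\eps$ on $\partial D_\phi$.

Fix distinct $p,q\in\partial D_\phi$ and a zero $z$ of $Q_{p,q}$. We have to show that $\rho(z)\ge0$. Let
$$m=\frac{p+q}2,\quad u=\frac{p-q}2,\quad \nu_0=\frac{\nu(p)+\nu(q)}2,\quad\nu_1=\frac{\nu(p)-\nu(q)}2,$$
and $e_0=\nu_1\cdot u$, $e_1=\nu_0\cdot u$. Note that $|\nu_1-2\bar u|\le\eps|u|$, so $\re e_0\ge(2-\eps)|u|^2$.

Put $t=x+iy=X_{q,p}(z)-X_{p,q}(z)$. The equation $Q_{p,q}(z)=0$ says that $X_{p,q}(z)=(1-t)^2/4$ and $X_{q,p}(z)=(1+t)^2/4$. With $V=z-m-tu$ and $s=(1-t^2)/2$ this becomes $\nu(p)\cdot V=s\,\nu(p)\cdot u$ and $\nu(q)\cdot V=-s\,\nu(q)\cdot u$, or
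\begin{equation}\label{eq:V}
\nu_0\cdot V=e_0s,\qquad\nu_1\cdot V=e_1s.
\end{equation}
Write $A=|y||u|$ and $B=|V|$. Since $|x^2-1|\le|t^2-1|=2|s|$, we get from \eqref{eq:V}
\begin{equation}\label{eq:AB}
|u|^2|x^2-1|\le\frac{2(2+2\eps)}{2-\eps}B\le2.2B,\qquad|e_1s|\le(2+\eps)|u|B.
\end{equation}

Now $z=m+xu+W$, where $W=iyu+V$ and $|W|\le A+B$. By Taylor's formula
$$\rho(z)\ge\rho(m+xu)+\re\nu(m+xu)\cdot W+(1-\eps/2)|W|^2.$$
The function $\xi\mapsto\rho(m+\xi u)$ vanishes at $\xi=\pm1$, where its derivative is $\re(e_1\pm e_0)$. The remainder formulas for Hermite and for linear interpolation at $\pm1$ give, for every real $x$,
\begin{align*}
\rho(m+xu)&\ge\tfrac12(x^2-1)\re(e_0+xe_1)-\tfrac{\eps}{24}|u|^4(x^2-1)^2,\\
\re\nu(m+xu)\cdot W&\ge\re(\nu_0+x\nu_1)\cdot W-\tfrac\eps2|u|^2|x^2-1||W|.
\end{align*}
By \eqref{eq:V} we have $(\nu_0+x\nu_1)\cdot W=iy(e_1+xe_0)+(e_0+xe_1)s$. So the two main terms on the right add up to
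$$\tfrac12y^2\re e_0+y\re\big[e_1\big(\tfrac12xy+i(1-x^2)\big)\big].$$
Also
$$|W|^2=A^2+B^2+\re(-2iy\,\bar u\cdot V)\ge A^2+B^2+y\re(-ie_1s)-\eps AB.$$
The terms containing $e_1$ in the last two displays have the sum
$$\tfrac12y\re\big[e_1\big(-xy+i(1-|t|^2)\big)\big].$$
Since $|xy|\le|s|$ and $|1-|t|^2|\le2|s|$, its modulus is at most $\frac{\sqrt5}2(2+\eps)AB$ by \eqref{eq:AB}. Collecting the estimates and using \eqref{eq:AB} for the remainders we obtain
\begin{align*}
\rho(z)&\ge(2-\tfrac\eps2)A^2+B^2-\big(\tfrac{\sqrt5}2(2+\eps)+\eps\big)AB\\
&\qquad-\eps\big(\tfrac{2.2^2}{24}B^2+1.1B(A+B)+\tfrac12(A+B)^2\big)\\
&\ge1.9A^2-2.5AB+0.9B^2\ \ge\ 0,
\end{align*}
because $2.5^2<4\cdot1.9\cdot0.9$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Proof of the converse for strictly convex domains}\label{sec:conv}

In the next two lemmas $D$ is strictly convex.

\begin{lemma}\label{lem:two}
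Let $\Sigma$ be a connected Riemann surface and $\pi:\Sigma\to\DD$ a proper holomorphic map of degree $d$. Let $F\in\OO(D,\DD)$ and $g_1,g_2\in\OO(\Sigma,D)$ satisfy $F\circ g_1=F\circ g_2=\pi$. If $g_1=g_2$ at more than $d/2$ points, then $g_1\equiv g_2$.
\end{lemma}

\begin{proof}
Put $G=F((g_1+g_2)/2)$. By the chain rule $\pi-G$ vanishes to order at least $2$ wherever $g_1=g_2$. For $r<1$ the function $\pi-rG$ has exactly $d$ zeros by Rouch\'e's theorem, so $G\equiv\pi$ by Hurwitz's theorem. Hence $(g_1+g_2)/2$ tends to $\partial D$ as $|\pi|\to1$. By strict convexity $g_1-g_2\to0$ as $|\pi|\to1$, and the maximum principle ends the proof.
\end{proof}

\begin{lemma}\label{lem:uniq}
Let $\z\mapsto\sigma$ be an extremal problem whose nodes do not lie on one complex geodesic.
\begin{itemize}
\item[(i)] At most one two-point subproblem is extremal.
\item[(ii)] Suppose that $f(\la)=\z$ and $\sigma\in\partial\PP(\la)$ for some $f\in\OO(\DD,D)$ and $\la\in\Lambda$. Then the problems $\z\mapsto\sigma$ and $\la\mapsto\sigma$ are non-degenerate, and such a $\la$ is unique up to $\Aut(\DD)$.
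\end{itemize}
\end{lemma}

\begin{proof}
Let $F$ be a solution. By Lempert's theorem an extremal two-point subproblem gives a geodesic $\gamma$ through its nodes with $F\circ\gamma=\id$. Two such geodesics share a node, so they coincide by Lemma~\ref{lem:two} with $d=1$. This proves (i).

In (ii), $b=F\circ f$ is a Blaschke product of degree $2$, since $f$ is not a complex geodesic. Let $\iota\neq\id$ be the involution of $\DD$ with $b\circ\iota=b$. The map $f$ does not factor as $\gamma\circ b$, for such a $\gamma$ would be a geodesic through the nodes. Lemma~\ref{lem:two} with $d=2$ has now two consequences. First, no two-point subproblem is extremal, as otherwise $f$ and $\gamma\circ b$ would agree at two points. Second, $f$ and $f\circ\iota$ agree only at the fixed point of $\iota$.

Let $\tilde f,\tilde\la,\tilde b$ be another such system. Suppose $b$ and $\tilde b$ have different critical values. Then $\Sigma=\{(\zeta,\xi)\in\DD^2:b(\zeta)=\tilde b(\xi)\}$ is a double cover of the $\zeta$-disc with two branch points. So it is smooth and connected, and $\pi=b(\zeta)$ has degree $4$. The maps $f(\zeta)$ and $\tilde f(\xi)$ agree at the three points $(\la_j,\tilde\la_j)$, hence on all of $\Sigma$. This gives $f=f\circ\iota$, which was excluded.

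So the critical values are equal, and after an automorphism $\tilde b=b$. Then $\tilde\la_j\in\{\la_j,\iota(\la_j)\}$ for each $j$. Composing $\tilde f$ with $\iota$ if necessary, we get $\tilde\la_j=\la_j$ for two indices. Thus $\tilde f=f$, and by the second consequence above $\tilde\la_j=\la_j$ for the third index too.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:equiv}]
Property (P) passes from a product to each factor: view the factor as a slice and project the disc onto it. Since (G) passes to products, it suffices to show that (P) implies (L) when $D$ is strictly convex.

Let $\PP(\z)\subset\PP(\la)$. If $\z=\gamma(\mu)$ for a complex geodesic $\gamma$ and $\mu\in\DD^3$, then $\mu\in\PP(\z)$. So $\mu=\chi(\la)$ for some $\chi\in\OO(\DD,\DD)$, and $\gamma\circ\chi$ is the required disc. Assume therefore that the nodes lie on no complex geodesic. In particular they are distinct.

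Normalize $\la_1=0$ and take the least $r\in(0,1]$ with $\PP(\z)\subset\PP(r\la)$. It exists by Montel's theorem, because $\PP(\z)$ is a neighborhood of $0$. A disc sending $r\la$ to $\z$ gives one sending $\la$ to $\z$, so we may assume that $r=1$. By minimality the compact set $\PP_0(\z)$ contains a point $\sigma\in\partial\PP(\la)$. An extremal subproblem of $\la\mapsto\sigma$ is also extremal for $\z\mapsto\sigma$. So $\la\mapsto\sigma$ is non-degenerate, by (B) and Lemma~\ref{lem:uniq}(i). Let $a$ support $\PP(\la)$ at $\sigma$. Then $a$ has no zero entry and it supports $\PP(\z)$ at $\sigma$.

The subdifferential of a finite convex function at a point is the convex hull of the limits of its gradients at nearby points of differentiability \cite[Theorem 25.6]{Roc}. Apply this to the Minkowski functional of $\PP(\z)$. We find that $a$ is a convex combination of vectors $a'=\lim a^m$, where $a^m$ is the only vector supporting $\PP(\z)$ at a point $\sigma^m\in\DD^3$, and $\sigma^m\to\sigma$.

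\begin{claim}
Each $a'$ either has a zero entry, or supports $\PP(\la')$ at $\sigma$ for some $\la'\in\Lambda$ that is sent to $\z$ by an analytic disc in $D$.
\end{claim}

If infinitely many problems $\z\mapsto\sigma^m$ are degenerate, $a'$ has a zero entry by (A). Otherwise (P) gives, for large $m$, discs $f^m$ and triples $\la^m$ with $f^m(\la^m)=\z$ and $\sigma^m\in\partial\PP(\la^m)$. A vector supporting $\PP(\la^m)$ at $\sigma^m$ supports $\PP(\z)$ there, so it is $a^m$. If the hyperbolic diameters of the $\la^m$ are bounded, we normalize $\la^m_1=0$ and pass to a limit, which gives the second alternative.

If they are not, then along a subsequence the distances from one point, say $\la_3^m$, to the other two tend to infinity. The distance between $\la_1^m$ and $\la_2^m$ is bounded below, as $z_1\ne z_2$. So the normalized Szeg\H o matrices $(k^m_{ij})$ of $\la^m$ satisfy $k^m_{13},k^m_{23}\to0$ and $|k^m_{12}|\le\theta<1$. Fix $s\in(0,1)$ and $\tau\in\DD$, and let $g=(s\sigma_1^m,s\sigma_2^m,\tau)$. The upper $2\times2$ block of $((1-g_i\bar g_j)k^m_{ij})$ is at least $(1-s^2)(1-\theta)I$. Hence for large $m$ we have $g\in\PP(\la^m)$ and $|a^m\cdot g|\le1$. Letting $m\to\infty$ and $s\to1$ we get $|1+a_3'(\tau-\sigma_3)|\le1$ for all $\tau\in\DD$. So $a_3'=0$, and the claim is proved.

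If $\z\mapsto\sigma$ were degenerate, then by the claim, (A) and Lemma~\ref{lem:uniq} all the $a'$ would vanish at the same index, and so would $a$. Thus the problem is non-degenerate and the second alternative holds for every $a'$. By Lemma~\ref{lem:uniq}(ii) one triple $\la'$ serves for all of them. Then $a$ supports $\PP(\la')$ at $\sigma$, and $\la'\mapsto\sigma$ is non-degenerate. By the last assertion of Lemma~\ref{lem:nodes}, applied to both triples, $\la$ and $\la'$ differ by an automorphism. So some disc sends $\la$ to $\z$.
\end{proof}

\section{Proof of sharpness; complex ellipsoids}\label{sec:sharp}

The domains in Theorem~\ref{thm:sharp} are strictly convex, so it is enough to disprove (G). We shall use the following consequence of the Schwarz--Pick lemma: if $b=b_1\zeta+b_2\zeta^2+\ldots$ maps $\DD$ to $\DD$, then
\begin{equation}\label{eq:SP}
|b_1|^2+|b_2|\le1,
\end{equation}
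with equality for Blaschke products of degree $1$ or $2$. The first obstruction extends the example of Warszawski \cite{War}.

\begin{lemma}\label{lem:rein}
Let $D$ be a bounded convex Reinhardt domain whose section by the first two coordinates is $\{|z_2|<\eta(|z_1|^2)\}$. If $\eta$ is positive and strictly convex on some open interval, then \textup{(G)} fails.
\end{lemma}

\begin{proof}
The coordinate projection maps $D$ onto the section, so we may assume that $n=2$. Take $s_0$ in the interval and a vector $\nu\neq0$ with $\re\nu\cdot(p-z)\ge0$ on $D$, where $p=(\sqrt{s_0},\eta(s_0))$. The disc $(p_1\zeta,p_2\zeta^2)$ has the dual map $(\nu_1\zeta,\nu_2)$ of order $3$. Suppose it has a left inverse $F=Az_1+Bz_2+Cz_1^2+\ldots$, normalized by $F(0)=0$. Applying \eqref{eq:SP} to $F(\sqrt s\,\zeta,e^{i\theta}\eta(s)\zeta^2)$ we get
$$(|A|^2+|C|)s+|B|\eta(s)\le1$$
on the interval, with equality at $s_0$. A convex function with an interior maximum is constant. So $B=0$, and then $A=C=0$, which contradicts the equality.
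\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) Let $\chi\in C^\infty_c(\RR)$ be real and equal to $1$ near $0$, and put $\phi_r=-|z_1|^4\chi(|z_1|^2/r^2)$. The derivatives of $\phi_r$ of order $j$ are $O(r^{4-j})$, which gives the assertions about norms. For small $r$ the domain $D_{\phi_r}$ is strongly convex and Reinhardt. Near $s=0$ we have $\eta(s)=\sqrt{1-s+s^2}$, which is strictly convex. So Lemma~\ref{lem:rein} applies.

(b) The ball has property (P). Otherwise, as in Lemma~\ref{lem:rein}, it suffices to disprove (G) for $\mathcal E=\{|z|^p+|w|^q<1\}$ with $p\ne2$. If $p<2$, then $\eta(s)=(1-s^{p/2})^{1/q}$ is strictly convex for small $s>0$. So let $p>2$ and $\kappa=1-2/p\in(0,1)$, and suppose that (G) holds.

\emph{Step 1: a family of extremals.} The following discs are special cases of Edigarian's formulas \cite{Edi}. For $\alpha\in(0,1)$ and small $\delta>0$ define real numbers $c$ near $1$ and $\beta$ near $0$ by $c^q\beta=-\delta\alpha$ and $c^q(1+\beta^2)=1-\delta(1+\alpha^2)$. Put $f_{\delta,\alpha}=(\delta^{1/p}v_\alpha,u_{\delta,\alpha})$, where
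\begin{align*}
v_\alpha&=\zeta(\zeta+\alpha)(1+\alpha\zeta)^{-\kappa}=\alpha\zeta+(1-\kappa\alpha^2)\zeta^2+\ldots,\\
u_{\delta,\alpha}&=c\,\zeta(\zeta+\beta)(1+\beta\zeta)^{2/q-1}=\zeta^2+\delta\dot u_\alpha+O(\delta^2),\\
\dot u_\alpha&=-\alpha\zeta-\tfrac1q(1+\alpha^2)\zeta^2-(\tfrac2q-1)\alpha\zeta^3.
\end{align*}
On $\TT$ we have $\delta|v_\alpha|^p+|u_{\delta,\alpha}|^q=\delta|1+\alpha\zeta|^2+c^q|1+\beta\zeta|^2=1$. Taking $\nu=(p|z|^p/z,\,q|w|^q/w)$ we find that
$$\zeta^2\nu(f_{\delta,\alpha})=\big(p\,\delta^{1-1/p}(1+\alpha\zeta)^{2-2/p},\ q\,c^{q-1}(1+\beta\zeta)^{2-2/q}\big)$$
is a dual map of order $3$. Let $F_\delta$ be a left inverse to $f_{\delta,1/2}$, normalized so that
$$F_\delta(\delta^{1/p}z,w)=\sum c_{jk}z^jw^k,\qquad c_{00}=0,\quad c_{01}\in[0,1].$$

\emph{Step 2: linearization.} Fix $R>0$ and let $r=1-\delta R^p$. For small $\delta$ the function $\Phi(z,w)=F_\delta(\delta^{1/p}Rz,rw)$ maps $\DD^2$ to $\DD$. So $\re(1-\Phi/w)$ is non-negative on $\TT^2$, and its Fourier coefficients are bounded by its mean $d_R=1-rc_{01}$. This gives
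\begin{equation}\label{eq:coef}
R^jr^k|c_{jk}|\le2d_R,\qquad(j,k)\ne(0,1).
\end{equation}
Take $R=10$ and $d=d_{10}\in[0,1]$. Equality in \eqref{eq:SP} for $F_\delta\circ f_{\delta,1/2}$ yields
$$1\le|c_{10}|^2+c_{01}+|c_{10}|+|c_{20}|+O(\delta)\le\tfrac d{25}+1-d+\tfrac d5+\tfrac d{50}+O(\delta).$$
Hence $1-c_{01}\le C\delta$, and $d_R\le(C+R^p)\delta$ for every $R$. By \eqref{eq:coef}, along a sequence $\delta\to0$ the functions $(F_\delta(\delta^{1/p}z,w)-w)/\delta$ converge locally uniformly on $\CC\times\DD$ to some $G=\sum g_{jk}z^jw^k$. For $j\ge1$ we have $|g_{jk}|\le2(C+R^p)R^{-j}$. Letting $R\to\infty$ we see that $G(\cdot,0)$ is a polynomial.

\emph{Step 3: the contradiction.} For each $\alpha\in(0,1)$, along the same sequence,
$$b:=F_\delta\circ f_{\delta,\alpha}=\zeta^2+\delta\big(\dot u_\alpha+G(v_\alpha,\zeta^2)\big)+o(\delta)$$
locally uniformly in $\DD$. So $b_1=O(\delta)$ and $b_2=1+\delta L(\alpha)+o(\delta)$, where
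$$L(\alpha)=g_{01}+g_{10}(1-\kappa\alpha^2)+g_{20}\alpha^2-\tfrac1q(1+\alpha^2).$$
By \eqref{eq:SP} we have $\re L\le0$ on $(0,1)$ and $\re L(1/2)=0$. As $L$ is affine in $\alpha^2$, it follows that $\re L\equiv0$.

Thus, for every $\alpha$, the non-negative function $\re(1-b/\zeta^2)$ on $\TT$ has mean $o(\delta)$. Since $b(0)=0$, its Fourier coefficient of index $m-2$ is $-b_m/2$ for $m\ge4$, so $b_m=o(\delta)$. Therefore $G(v_\alpha,\zeta^2)$ is a polynomial in $\zeta$ of degree at most $3$. It equals $\Gamma(\alpha\zeta,\zeta^2)$, where
$$\Gamma(t,w)=G\big((t+w)(1+t)^{-\kappa},w\big).$$
Comparing powers of $\alpha$ and $\zeta$ we find that $\Gamma(t,0)=G(t(1+t)^{-\kappa},0)$ is a polynomial in $t$. As $t\searrow-1$ it stays bounded, while $t(1+t)^{-\kappa}\to-\infty$. So the polynomial $G(\cdot,0)$ is constant. Then $g_{10}=g_{20}=0$, and $\re L$ is not constant. This is a contradiction.
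\end{proof}

\section{Relations with geometric function theory}\label{sec:gft}

Property (G) also gives a solvability criterion in which no non-degeneracy is assumed.

\begin{corollary}\label{cor:crit}
Let $D$ have property \textup{(G)}; for instance, let $D$ be as in Theorem~\ref{main}. A three-point Pick problem $\z\mapsto\sigma$ on $D$ is solvable if and only if
$$\left(\frac{1-\sigma_i\bar\sigma_j}{1-\la_i\bar\la_j}\right)_{i,j=1}^3\ge0$$
for every $\la\in\Lambda$ that is sent to $\z$ by an analytic disc in $D$.
\end{corollary}

\begin{proof}
Necessity is clear. If $\sigma\notin\PP(\z)$, take $s\in(0,1)$ and $a$ supporting $\PP(\z)$ at $s\sigma$, so that $a\cdot\sigma>1$. Choose $a^m\to a$ without zero entries, supporting $\PP(\z)$ at points $\sigma^m\to\sigma'$.

We check that $\sigma'\in\DD^3$. Let $F_1,F_2\in\OO(D,\overline\DD)$ send $\z$ to $s\sigma$ and $\sigma'$. For every $G\in\OO(D,\overline\DD)$ the function $\frac12(F_1+F_2)+\frac18G(F_1-F_2)^2$ is bounded by $1$. Since $a$ supports $\PP(\z)$ at both points, this forces $a_j(s\sigma_j-\sigma_j')^2=0$ for all $j$. So some $\sigma_j'$ lies in $\DD$, and then all of them do.

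For large $m$ we thus have $\sigma^m\in\DD^3$ and $|a^m\cdot\sigma|>1$. Lemmas~\ref{lem:nodes} and \ref{lem:L} give $\la$, sent to $\z$ by a disc, such that $a^m$ supports $\PP(\la)$ at $\sigma^m$. Hence $\sigma\notin\PP(\la)$.
\end{proof}

For distinct $z,p,q\in D$ let $g_D(z;p,q)$ be the pluricomplex Green function with poles of weight $1$ at $p$ and $q$. It lies between the Carath\'eodory and Lempert functions
\begin{align*}
c_D(z;p,q)&=\sup\{\log|F(z)|:\ F\in\OO(D,\DD),\ F(p)=F(q)=0\},\\
l_D(z;p,q)&=\inf\{\log|\xi_1\xi_2|:\ f\in\OO(\DD,D),\ f(0)=z,\ f(\xi_1)=p,\ f(\xi_2)=q\}.
\end{align*}
The equality $g_D=l_D$ is the case of two equal poles in the conjecture of Coman \cite{Com}. It was proved for the ball in \cite{Com,EZ}, for the bidisc in \cite{KTZ}, and for the polydisc in \cite{Kos}.

\begin{corollary}
If $D$ is as in Theorem~\ref{main}, then $c_D=g_D=l_D$ for any two poles of equal weight.
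\end{corollary}

\begin{proof}
By Corollary~\ref{cor:crit} the problem $(z,p,q)\mapsto(\tau,0,0)$ is solvable if and only if $|\tau|\le|\xi_1\xi_2|$ for every disc in the definition of $l_D$.
\end{proof}

The number of nodes in Theorem~\ref{main} cannot be increased, since the analogue for four points fails already in the bidisc, as observed in \cite{Kos}. The constant $1/20$ has not been optimized. Two questions are not settled here. We do not know whether (P) implies (G) in every bounded convex domain, strict convexity being essential in Lemma~\ref{lem:two}. Nor do we know whether every strongly convex domain with property (P) is biholomorphic to a parabolically convex one.

\begin{thebibliography}{99}
\bibitem{ALY} J. Agler, Z. A. Lykova, N. J. Young, \emph{Extremal holomorphic maps and the symmetrized bidisc}, Proc. Lond. Math. Soc. 106 (2013), 781--818.
\bibitem{AM} J. Agler, J. E. McCarthy, \emph{The three point Pick problem on the bidisk}, New York J. Math. 6 (2000), 227--236.
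\bibitem{BSW} D. Burns, S. Shnider, R. O. Wells, \emph{Deformations of strictly pseudoconvex domains}, Invent. Math. 46 (1978), 237--253.
\bibitem{CLW} B. Cole, K. Lewis, J. Wermer, \emph{Pick conditions on a uniform algebra and von Neumann inequalities}, J. Funct. Anal. 107 (1992), 235--254.
\bibitem{Com} D. Coman, \emph{The pluricomplex Green function with two poles of the unit ball of $\CC^n$}, Pacific J. Math. 194 (2000), 257--283.
\bibitem{Edi} A. Edigarian, \emph{On extremal mappings in complex ellipsoids}, Ann. Polon. Math. 62 (1995), 83--96.
\bibitem{EZ} A. Edigarian, W. Zwonek, \emph{Invariance of the pluricomplex Green function under proper mappings with applications}, Complex Variables Theory Appl. 35 (1998), 367--380.
\bibitem{GPR} S. R. Garcia, D. E. Poore, W. T. Ross, \emph{Unitary equivalence to a truncated Toeplitz operator: analytic symbols}, Proc. Amer. Math. Soc. 140 (2012), 1281--1295.
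\bibitem{JP} M. Jarnicki, P. Pflug, \emph{Invariant Distances and Metrics in Complex Analysis}, 2nd ed., de Gruyter, 2013.
\bibitem{Kne} G. Knese, \emph{The von Neumann inequality for $3\times3$ matrices}, Bull. Lond. Math. Soc. 48 (2016), 53--57.
\bibitem{Kos} \L. Kosi\'nski, \emph{Three-point Nevanlinna--Pick problem in the polydisc}, Proc. Lond. Math. Soc. 111 (2015), 887--910.
\bibitem{KM} \L. Kosi\'nski, J. E. McCarthy, \emph{Totally geodesic sets and Carath\'eodory geometry in the polydisk}, arXiv:2611.28931.
\bibitem{KTZ} \L. Kosi\'nski, P. J. Thomas, W. Zwonek, \emph{Coman conjecture for the bidisc}, arXiv:1411.4322.
\bibitem{KZext} \L. Kosi\'nski, W. Zwonek, \emph{Extremal holomorphic maps in special classes of domains}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 16 (2016), 159--182.
\bibitem{KZball} \L. Kosi\'nski, W. Zwonek, \emph{Nevanlinna--Pick interpolation problem in the ball}, Trans. Amer. Math. Soc. 370 (2018), 3931--3947.
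\bibitem{Lei} K. Leichtwei\ss, \emph{On the affine convexity of convex curves and hypersurfaces}, Beitr\"age Algebra Geom. 43 (2002), 135--152.
\bibitem{Lem} L. Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France 109 (1981), 427--474.
\bibitem{Roc} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.
\bibitem{RW} H. L. Royden, P.-M. Wong, \emph{Carath\'eodory and Kobayashi metric on convex domains}, preprint, 1983.
\bibitem{War} T. Warszawski, \emph{(Weak) $m$-extremals and $m$-geodesics}, arXiv:1409.7585.
\end{thebibliography}

\end{document}
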